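\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\so}{\mathfrak{so}(3)}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Linear equations and the icosahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The axes of a regular icosahedron mark six points in the projective plane. It is a classical fact that a general cubic curve through these points passes through the axes of a second icosahedron. The cubics in question are harmonic polynomials, and Hitchin \cite{Hit} determined what happens for every harmonic cubic $f$. If certain degenerate icosahedra are counted, the curve contains exactly two unless Igusa's invariant $J_6(f)$ vanishes, and in that case it contains one or infinitely many. For a smooth curve these alternatives match the three possible types of a natural rank two vector bundle.

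We give here a short proof of this result, which is Theorem 5 of \cite{Hit}. It also produces a formula: if $X_1,X_2,X_3$ are the infinitesimal rotations, then $J_6(f)$ is a constant multiple of the $3\times3$ determinant
$$\det\big((X_if,X_jf)-\delta_{ij}(f,f)\big).$$

The original proof uses Chern classes and blow-ups of the Mukai-Umemura threefold, the Clebsch cubic surface, and the trisecants of a rational curve on that surface. It imports the sextic hypersurface from the earlier paper \cite{Hit0}, which treats real cubics by means of Atiyah's classification of bundles and the Grothendieck-Riemann-Roch theorem. We keep the first step of \cite{Hit}, which replaces icosahedra by subspaces isotropic for three skew forms, and the last, which recognizes $J_6$ from two special sextics. The geometry in between is replaced by one observation. When one isotropic subspace is known, those complementary to it are the solutions of nine {\it linear} equations in nine unknowns, and the square of the determinant of this system can be written down without knowing the subspace. Singular cubics and degenerate icosahedra then need no separate treatment, and no result of \cite{Hit} or \cite{Hit0} is assumed.

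\section{Harmonic cubics}\label{setup}

Let $V$ be the space of harmonic cubic polynomials on $\C^3$, the irreducible seven-dimensional representation of $SO(3,\C)$. We identify $\so$ with $\C^3$ using the vector product. The standard basis acts on $V$ by operators $X_1,X_2,X_3$ with
\begin{equation}\label{lie}
[X_1,X_2]=X_3\ \hbox{ and cyclically},\qquad X_1^2+X_2^2+X_3^2=-12.
\end{equation}
They are skew-adjoint for the invariant symmetric bilinear form on $V$, so we have skew forms
$$\omega_i(u,v)=(u,X_iv),\qquad \omega_x=x_1\omega_1+x_2\omega_2+x_3\omega_3.$$
By an {\it isotropic space} for a triple of skew forms we shall always mean a {\it three-dimensional} subspace on which all three vanish.

We may also regard $V$ as the space of binary sextics, with weight vectors $v_m=z_1^{3+m}z_2^{3-m}$ for $X_3$, where $-3\le m\le 3$. Then $(v_m,v_n)\neq0$ just when $m+n=0$. Since $\so$ is spanned by $X_3$ and the raising and lowering operators, some $\omega_x$ pairs $v_m$ with $v_n$ if and only if $m\ne n$ and $|m+n|\le1$. In particular the only weights of opposite sign which are not paired are $\pm\{3,-1\}$, and no third weight can be added to these. The isotropic spaces spanned by weight vectors are therefore
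\begin{equation}\label{deg}
U_1=\langle v_0,v_2,v_3\rangle,\qquad U_2=\langle v_1,v_2,v_3\rangle
\end{equation}
and their images under the rotation which reverses the weights.

For $f\in V$ non-zero, put $W=f^{\perp}$. We shall see in Section \ref{ico} that the icosahedra on the curve $f=0$ correspond to the isotropic spaces in $W$, and we begin by counting these.

\section{Isotropic spaces}

\subsection{Two determinants}

To a triple $A=(A_1,A_2,A_3)$ of $k\times k$ matrices we attach a block matrix and a linear map:
$$K(A)=\begin{pmatrix}0&-A_3&A_2\\ A_3&0&-A_1\\ -A_2&A_1&0\end{pmatrix},\qquad
\Phi_A(S)=\big(SA_i-A_i^TS^T\big)_{i=1,2,3}.$$
The map $\Phi_A$ takes $k\times k$ matrices to triples of skew matrices. For $k=3$ both spaces have dimension nine, with matrix entries as coordinates.

\begin{prp}\label{det}
If $k=3$, then $\det\Phi_A=\pm\det K(A)$.
\end{prp}
\begin{prf}
Replacing each $A_i$ by $gA_ih$, with $g,h$ invertible, multiplies both determinants by $(\det g\det h)^3$. For $\Phi_A$ this follows from $\Phi_{gAh}(S)=h^T\Phi_A((h^T)^{-1}Sg)h$. By density we may thus take $A_1=I$, $A_2=\diag(\lambda_1,\lambda_2,\lambda_3)$ and $A_3=(q_{ij})$. Block elimination gives
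\begin{equation}\label{strassen}
\begin{split}
\det K(A)&=\det[A_2,A_3]\\
&=(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1)(q_{12}q_{23}q_{31}-q_{21}q_{32}q_{13}).
\end{split}
\end{equation}
On the other hand $\Phi_A$ is block triangular. Its first component is $S-S^T$. On symmetric $S$ its second has entries $(\lambda_j-\lambda_i)s_{ij}$, which give the first three factors of (\ref{strassen}). On diagonal $S$ its third has entries $s_{ii}q_{ij}-s_{jj}q_{ji}$, and the determinant of these three linear forms is the last factor.
\end{prf}

\subsection{The count}

\begin{prp}\label{count}
Let $\omega=(\omega_1,\omega_2,\omega_3)$ be any three skew forms on a six-dimensional complex vector space $W$. If the $18\times18$ matrix $K(\omega)$ is invertible, there are exactly two isotropic spaces and they are complementary. If it is singular, there is one or there are infinitely many.
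\end{prp}
\begin{prf}
Given a splitting $W=U\oplus U'$ into three-dimensional subspaces, write
$$\omega_i=\begin{pmatrix}P_i&A_i\\-A_i^T&B_i\end{pmatrix}.$$
The complements of $U$ are the graphs $\{(S^Tv,v):v\in U'\}$, and such a graph is isotropic if and only if
\begin{equation}\label{graph}
SPS^T+\Phi_A(S)+B=0.
\end{equation}
After reordering the basis, $K(\omega)$ has diagonal blocks $K(P),K(B)$ and off-diagonal blocks $K(A),K(A)^T$. So if either $U$ or $U'$ is isotropic, Proposition \ref{det} gives
\begin{equation}\label{square}
\det K(\omega)=-(\det K(A))^2=-(\det\Phi_A)^2.
\end{equation}

\noindent(i) {\it If $K(\omega)$ is invertible, each isotropic space is isolated, and survives small perturbations of $\omega$.} Take the space to be $U'$, so that $B=0$. Then $S=0$ solves (\ref{graph}), the linearization $\Phi_A$ is invertible by (\ref{square}), and the implicit function theorem applies.

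\smallskip
\noindent(ii) {\it Every $\omega$ has an isotropic space.} The triples which have one form a Zariski closed set, because the Grassmannian is projective. By (i) this set contains a neighbourhood of any triple with $P=B=0$ and $\det K(A)\neq0$, and such triples exist by (\ref{strassen}). So it is everything.

\smallskip
\noindent(iii) {\it If two distinct isotropic spaces $U,U'$ meet in $N\ne0$, they are not isolated.} The forms descend to $U/N\oplus U'/N$, whose summands are null for all three and have dimension $k=1$ or $2$. There the analogue of (\ref{graph}) consists of $3k(k-1)/2$ homogeneous linear equations in $k^2$ unknowns, so it has a solution $S\ne0$. The graphs of $tS$ pull back to a curve of isotropic spaces through $U'$.

\smallskip
Now use (ii) to choose $U$ isotropic. Then $P=0$, and (\ref{graph}) becomes the linear system
\begin{equation}\label{linear}
\Phi_A(S)=-B.
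\end{equation}
If $K(\omega)$ is invertible, this has a unique solution by (\ref{square}). So exactly one isotropic space is complementary to $U$, and by (i) and (iii) no isotropic space other than $U$ meets $U$ non-trivially.

If $K(\omega)$ is singular, so is $\Phi_A$, and (\ref{linear}) has no solutions or infinitely many. A second isotropic space either gives a solution or falls under (iii), and in both cases there are infinitely many.
\end{prf}

\section{The invariant}

\subsection{A $3\times3$ matrix}

Return to $W=f^\perp\subset V$, with $\omega$ the restriction of the three forms of Section \ref{setup}. Define a symmetric matrix by
$$M_{ij}(f)=(X_if,X_jf)-\delta_{ij}(f,f).$$
It represents the quadratic form $(x\cdot f,x\cdot f)-(x,x)(f,f)$ on $\so$, so $\det M(f)$ is an $SO(3,\C)$-invariant polynomial of degree six.

\begin{prp}\label{small}
$K(\omega)$ is singular if and only if $\det M(f)=0$.
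\end{prp}
\begin{prf}
Let $K=K(X_1,X_2,X_3)$ act on $V^3$. In vector notation $Ku=X\times u$. Put $Du=X(X\cdot u)$, that is $(Du)_i=\sum_jX_iX_ju_j$. From (\ref{lie}) we have $X\times X=X$, so $KD=D$, and also
$$(K^2u)_i=\sum_j(X_jX_iu_j-X_j^2u_i)=(Du)_i+(Ku)_i+12u_i.$$
Hence $K$ is invertible, with $12K^{-1}=K-1-D$.

The matrix $K(\omega)$ represents the bilinear form $(w,Ku)$ on $W^3$. Its kernel thus consists of those $u\in W^3$ for which $Ku=(c_1f,c_2f,c_3f)$ for some $c\in\C^3$. Each $c$ determines one such $u\in V^3$, and since $(X_jf,f)=0$,
$$12(u_i,f)=-c_i(f,f)-\sum_jc_j(X_iX_jf,f)=\sum_jM_{ij}(f)c_j.$$
So $u\in W^3$ if and only if $M(f)c=0$.
\end{prf}

The determinant is not identically zero. For $M(v_0)$ is invariant under rotations about the third axis, its last diagonal entry is $-(v_0,v_0)$, and its trace is $9(v_0,v_0)$ by (\ref{lie}). Therefore
\begin{equation}\label{zonal}
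M(v_0)=(v_0,v_0)\diag(5,5,-1).
\end{equation}

\subsection{Binary sextics}

Write a sextic as a product of six linear forms and let $(ij)$ be the determinant of the $i$th and $j$th. The invariants called $A,B,C$ by Igusa \cite{Ig} are
\begin{align*}
I_2&=\sum(12)^2(34)^2(56)^2,\\
I_4&=\sum(12)^2(23)^2(31)^2(45)^2(56)^2(64)^2,\\
I_6&=\sum(12)^2(23)^2(31)^2(45)^2(56)^2(64)^2(14)^2(25)^2(36)^2,
\end{align*}
where the sums run over the $15$, $10$ and $60$ distinct terms obtained by permuting the indices. His invariant $J_6$ is defined by
$$221184\,J_6=I_2^3+80I_2I_4-384I_6.$$
We need the classical fact (see \cite{Cl}, \cite{Ig}) that {\it every invariant of degree six of a binary sextic is a linear combination of $I_2^3$, $I_2I_4$ and $I_6$.}

\begin{prp}\label{igusa}
$\det M$ is a non-zero constant multiple of $J_6$.
\end{prp}
\begin{prf}
As in \cite{Hit}, we test on the two sextics
$$p=z_1^2z_2^2(z_1-z_2)^2,\qquad p'=z_1^2z_2^2(z_1-z_2)(z_1+z_2).$$
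The first is equivalent to a multiple of $z_1^2(z_1^2-z_2^2)^2=v_3-2v_1+v_{-1}$, which is orthogonal to $U_1$. The sextics in $U_1$ have $z_1=0$ as their only common root, so the M\"obius transformations which permute the three double roots move $U_1$ to at least three different isotropic spaces. Hence $p^\perp$ contains more than two. The second sextic is $v_1-v_{-1}$, which is orthogonal to $\langle v_0,v_2,v_3\rangle$ and $\langle v_0,v_{-2},v_{-3}\rangle$, and these are not complementary. By Propositions \ref{count} and \ref{small}, $\det M$ vanishes at both $p$ and $p'$.

With the factors in the order written, $(12)=(34)=0$ and $(56)^2=s$, where $s=0$ for $p$ and $s=4$ for $p'$. Every other $(ij)^2$ equals $1$. Counting the terms which avoid $(12)$ and $(34)$ gives $I_2=8+2s$, $I_4=4$ and $I_6=4(2+s)$. So $(I_2^3,I_2I_4,I_6)$ takes the values
$$(512,32,8)\quad\hbox{and}\quad(4096,64,24).$$
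These vectors are independent, and both are annihilated by $(1,80,-384)$. Thus $\det M$ is a multiple of $J_6$, and the multiple is non-zero by (\ref{zonal}).
\end{prf}

\section{The icosahedron}\label{ico}

It remains to interpret the isotropic spaces. The harmonic part of $(a,x)^3$ is
$$f_a(x)=(a,x)^3-\tfrac35(a,a)(a,x)(x,x),$$
and by Schur's lemma we can scale the inner product so that $(f,f_a)=f(a)$ for all $f\in V$. Differentiating $f_a$ in the direction $x\times a$ gives
\begin{equation}\label{pair}
\omega_x(f_b,f_a)=3(x\times a,b)\big((a,b)^2-\tfrac15(a,a)(b,b)\big).
\end{equation}

Let $\pm a_1,\dots,\pm a_6$ be the vertices of a regular icosahedron on the unit sphere, or their images under an element of $SO(3,\C)$. They satisfy
\begin{equation}\label{axes}
(a_i,a_j)^2=\tfrac15\quad(i\ne j),\qquad \sum_i(a_i,x)^2=2(x,x).
\end{equation}
The points $[a_i]\in\PP^2$ form a {\it nondegenerate icosahedral set}, and we associate to it the span $U$ of the $f_{a_i}$. The curve $f=0$ passes through the six points exactly when $U\subset f^\perp$. Following \cite{Hit}, a {\it degenerate icosahedral set} is an $SO(3,\C)$-transform $U$ of one of the spaces (\ref{deg}), and the curve is said to contain it when $U\subset f^\perp$.

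The next statement is the known description of the Mukai-Umemura threefold \cite{MU}, \cite{Muk}. Our count gives a quick proof.

\begin{prp}\label{orbits}
Icosahedral sets, degenerate or not, correspond bijectively to the isotropic spaces in $V$.
\end{prp}
\begin{prf}
Take a nondegenerate set, which we may suppose real. The forms vanish on $U$ by (\ref{pair}) and (\ref{axes}). The Gram matrix $\Gamma$ of the $a_i$ has rank three and satisfies $\Gamma^2=2\Gamma$. The Gram matrix of the $f_{a_i}$ is $\frac25(2I-\Gamma)$, which therefore has rank three. The inner product is definite on real cubics, so $\dim U=3$.

If $b$ is a unit vector other than the $\pm a_i$ and $f_b\in U$, then (\ref{pair}) forces $(a_i,b)^2=1/5$ for all $i$, contradicting the sum in (\ref{axes}). So $U$ determines the six points. In particular its stabilizer is finite, and the nondegenerate sets form a three-dimensional orbit in the variety $Z\subset G(3,V)$ of isotropic spaces.

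A point in an orbit of smaller dimension is preserved by some non-zero $x\in\so$. If $x$ is semisimple, the space is conjugate to one spanned by weight vectors, and so to $U_1$ or $U_2$. If $x$ is nilpotent, it acts on $V$ as a single Jordan block. It then has only one invariant three-dimensional subspace, which is conjugate to $U_2$.

Finally we show that $Z$ is irreducible of dimension three, so that there is no other three-dimensional orbit. Each irreducible component of $Z$ is projective and invariant. By Borel's fixed point theorem it contains a point fixed by the Borel subgroup preserving $[v_3]$, and the only such point is $U_2$. Now $U_2\subset v_0^\perp$, and $\det M(v_0)\neq0$. By Proposition \ref{small} and step (i) of Proposition \ref{count}, the nine equations of $Z$ have independent differentials at $U_2$, even when restricted to $G(3,v_0^\perp)$. So $Z$ is smooth of dimension $12-9=3$ at $U_2$, and has only one component.
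\end{prf}

\section{The trichotomy}

\subsection{Icosahedral sets}

\begin{thm}\label{main}
Let $[f]\in\PP(V)$. If $J_6(f)\ne0$, and so in particular for generic $f$, the cubic $f=0$ contains exactly two icosahedral sets. If $J_6(f)=0$ it contains one or infinitely many. When the sextic corresponding to $f$ has distinct roots, the sets are nondegenerate.
\end{thm}
\begin{prf}
By Proposition \ref{orbits} we are counting the isotropic spaces in $f^\perp$. By Propositions \ref{small} and \ref{igusa}, $K(\omega)$ is singular exactly when $J_6(f)=0$, so Proposition \ref{count} gives the count. For the last statement, a sextic orthogonal to $U_1$ or $U_2$ has no term in $v_{-3}$ or $v_{-2}$, and so is divisible by $z_1^2$.
\end{prf}

\subsection{Vector bundles}

Suppose now that the curve $C\subset\PP^2$ defined by $f$ is smooth. For $x\neq0$ the kernel of $\omega_x$ on $V$ is the line spanned by $f_x$. So $\omega_x$ is degenerate on $W$ just when $f_x\in W$, that is when $f(x)=0$. The cokernel $E$ of
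$$\omega_x:W\otimes\cO_{\PP^2}(-2)\rightarrow W^*\otimes\cO_{\PP^2}(-1)$$
is a rank two bundle on $C$ with trivial determinant \cite{Bea}. In \cite{Hit} the count is related to $E$ through Atiyah's classification. We can instead read the relation off from (\ref{linear}).

\begin{prp}
There is a non-trivial line bundle $L$ of degree zero on $C$ such that
\begin{itemize}
\item if $C$ contains two icosahedral sets, $E\cong L\oplus L^*$ with $L^2\not\cong\cO$;
\item if it contains one, $E$ is a non-split extension of $L$ by $L$, with $L^2\cong\cO$;
\item if it contains infinitely many, $E\cong L\oplus L$ with $L^2\cong\cO$.
\end{itemize}
Thus the last two cases together are characterized by $J_6(f)=0$.
\end{prp}
\begin{prf}
Choose $U\subset W$ isotropic, and regard $A=\sum x_iA_i$ and $B=\sum x_iB_i$ as matrices of linear forms. Then $\det\omega_x=(\det A)^2$, so $\det A$ is a non-zero multiple of $f$. An isotropic space other than $U$ which met $U$ non-trivially would make $A$ block triangular in suitable bases, and so $f$ reducible. Hence the other isotropic spaces are precisely the solutions of (\ref{linear}).

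Since $C$ is smooth, $A$ has corank one along it, and the cokernels of $A^T$ and $A$, as maps $\cO_{\PP^2}(-2)^3\to\cO_{\PP^2}(-1)^3$, are line bundles on $C$. They have no cohomology, so they are non-trivial of degree zero. The block form of $\omega_x$ makes $E$ an extension of the second by the first, and as $\det E$ is trivial this reads
$$0\to L\to E\to L^*\to0.$$
A homomorphism between any two of these sheaves lifts uniquely to a pair of constant matrices between their resolutions. Note that for constant $Y,Y'$,
\begin{equation}\label{skewpart}
R=YA-A^TY'\quad\hbox{implies}\quad R-R^T=\Phi_A(Y+Y'^T).
\end{equation}

The extension splits if and only if $B=YA-A^TY'$ for some $Y,Y'$. Since $B$ is skew, (\ref{skewpart}) shows that this happens if and only if (\ref{linear}) has a solution.

A non-zero $S\in\ker\Phi_A$ satisfies $SA=A^TS^T$, so it gives a non-zero map $L^*\to L$, which is an isomorphism. Conversely an isomorphism gives $YA=A^TY'$ with $Y$ invertible, and then $Y+Y'^T\in\ker\Phi_A$. This element is non-zero, for otherwise $YA$ would be a skew $3\times3$ matrix with non-zero determinant. So $L^2\cong\cO$ if and only if $\Phi_A$ is singular.

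The three cases are therefore those in which (\ref{linear}) has a unique solution, no solution, and infinitely many.
\end{prf}

\section{Further remarks}

\noindent 1. The ingredients above have the following sources. The matrix $K(A)$ goes back to Toeplitz for symmetric $A_i$, and for general $3\times3$ matrices its determinant is Strassen's invariant \cite{Str}. Ottaviani \cite{Ott} gives an account of both, including the reduction to a commutator in (\ref{strassen}). Abo and Wan \cite{AW} use the same matrix for skew forms in their study of secant varieties. Proposition \ref{det} reflects the known fact that $3\times3\times3$ tensors have only one invariant of degree nine (see \cite{BH}).

The homogeneous case $B=0$ of (\ref{linear}) appears in both \cite{Hit0} and \cite{Hit}, where it shows that three pairwise complementary isotropic spaces lie in a family. The list (\ref{deg}) and formula (\ref{pair}) are also Hitchin's, and in \cite{Hit0} he expresses the sextic invariant through the characteristic polynomial of a $3\times3$ matrix of second moments of $f^2$. What we have added is the use of the inhomogeneous system, and of the identity (\ref{square}), to do the whole count, together with the reduction to $\det M$.

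\medskip
\noindent 2. The Clebsch surface now appears as a consequence. Fix a nondegenerate $U$ and let $f$ vary in $U^\perp$, which is the four-dimensional irreducible representation of the icosahedral group. A change of basis $h$ in the hyperplane $W/U\subset V/U$ multiplies $\det K(A)$ by $(\det h)^3$, so $\det K(A)$ is a cubic form in $f$. It is invariant, and non-zero by Theorem \ref{main}, so it is the Clebsch cubic. Equation (\ref{square}) then accounts for the fact, found in \cite{Hit0}, that the sextic invariant restricts to its square. Theorem 4 of \cite{Hit} also locates the points of this surface with infinitely many icosahedral sets. Our proof has no need of that description, and we have not reproved it.

\medskip
\noindent 3. The constant in Proposition \ref{igusa} comes from (\ref{zonal}), since $(I_2,I_4,I_6)=(6,0,0)$ at $v_0$. If the inner product is scaled so that $(f,f)=I_2$, then
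$$\det M=-25\,(I_2^3+80I_2I_4-384I_6).$$

\medskip
\noindent 4. Proposition \ref{count} makes no use of the rotation group. For any three skew forms on $\C^7$ whose matrix $K$ is invertible, the argument of Proposition \ref{small} shows that the hyperplane $\xi=0$ contains exactly two isotropic spaces if and only if $\det\big(\xi^T(K^{-1})_{ij}\,\xi\big)\neq0$, where $(K^{-1})_{ij}$ are the $7\times7$ blocks of $K^{-1}$. This gives the corresponding sextic for a general Fano threefold of genus $12$ in Mukai's model \cite{Muk}.

\end{document}
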